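\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Sharp Integral Gradient Estimates for the Insulated Conductivity
Problem with Multiple Inclusions of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We study the conductivity problem in $\mathbb R^n$, $n\ge3$, with $m$
insulating or poorly conducting inclusions of class $C^{2,\alpha}$,
$0<\alpha\le1$, which need not be convex. We prove that the gradient of the
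solution outside the inclusions is bounded in $L^{2+\alpha}$ by $Cm^{1/n}$,
where $C$ is independent of the distances, the sizes and the conductivities of
the inclusions. The exponent $2+\alpha$ is optimal for every $\alpha$. For
$\alpha=1$, neither the exponent $3$ nor the factor $m^{1/n}$ can be improved,
even for analytic inclusions.
\end{abstract}

\section{Introduction}

In this paper we estimate the electric field in a medium containing any finite
number of insulating or poorly conducting inclusions, assuming only that they
are smooth and disjoint. Bao, Li and Yin \cite{BLY2} proved that the field
between two strictly convex insulators at distance $\varepsilon$ is
$O(\varepsilon^{-1/2})$. This rate is attained in the plane \cite{AKL}. In
higher dimensions it was improved by Li and Yang \cite{LY} and by Weinkove
\cite{We}, and the optimal rate was found by Dong, Li and Yang
\cite{DLY1,DLY2}; see also Li and Zhao \cite{LZ}. For two balls in
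$\mathbb R^3$ it is $\varepsilon^{(\sqrt2-2)/2}$, and Gong and Li \cite{GL} have
recently found the sharp dependence on the conductivities in this case. Flatter
contacts are treated in \cite{Ma,Zh}. The survey \cite{DY} describes these
developments.

In these works the gap between the inclusions has a prescribed profile, and the
optimal rate depends on the profile. For general smooth bodies the width of the
gap is an arbitrary positive function. It may nearly vanish on a curve or on a
fractal set, and inclusions of very different sizes may cluster together. One
would like to know how strongly the field can concentrate in such a composite
material when the arrangement of the inclusions is unknown.

At fixed contrast there are two general results. Meyers' theorem \cite{Me} gives
$\nabla u\in L^p$ for some $p>2$ in any geometry, but $p$ tends to $2$ as the
contrast grows. Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} bound
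the gradient for smooth inclusions of any shape at any distance, but their
constants depend on the contrast. Estimates uniform in the contrast are known
for periodic arrays of separated inclusions \cite{Sh}.

We show that a higher integrability estimate holds uniformly as the
conductivities and the distances tend to zero, and we determine its exponent.
The exponent equals the smoothness index of the boundaries, up to the value $3$.
In $\mathbb R^3$ the estimate for smooth inclusions is scale invariant: the
integral of $|\nabla u|^3$ is at most a constant times the number of inclusions.
To our knowledge, no uniform bound with an exponent larger than $2$ was known
for inclusions of general shape.

\section{Mathematical set-up and the main results}

Let $n\ge3$, $0<\alpha\le1$ and $M\ge1$. Throughout the paper
$$p:=2+\alpha .$$
We write $x=(x',x_n)$. The balls of radius $r$ about the origin in $\mathbb R^n$
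and $\mathbb R^{n-1}$ are $B_r$ and $B_r'$, and $Q_r:=B_r'\times(-r,r)$. Matrices
are measured in the operator norm.

\begin{Def}\label{def}
A bounded domain $D$ is of class $\mathcal S(\alpha,M)$ with size $r>0$ if
$\operatorname{diam}D\le Mr$ and, in suitable orthonormal coordinates centered
at any point of $\partial D$,
$$D\cap Q_r=\{x\in Q_r: x_n>F(x')\},$$
where $F(0')=0$, $\nabla F(0')=0$ and
$r\|\nabla^2F\|_{L^\infty(B_r')}+r^{1+\alpha}[\nabla^2F]_{C^{0,\alpha}(B'_r)}\le1$.
\end{Def}

Every bounded $C^{2,\alpha}$ domain is of this class for some $M$, and the class
is invariant under rigid motions and dilations. Such a domain contains a ball of
radius $r/2$ tangent to $\partial D$ at any given point.

Let $D_1,\dots,D_m$, $m\ge1$, satisfy
\begin{equation}\label{incl}
D_i \text{ is of class }\mathcal S(\alpha,M)\text{ with some size }r_i>0,
\qquad \overline{D_i}\cap\overline{D_j}=\emptyset\quad(i\ne j).
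\end{equation}
For $U\subset\mathbb R^n$ put $\widetilde U:=U\setminus\bigcup_i\overline{D_i}$.
We consider
\begin{equation}\label{eq}
\dv(a\nabla u)=0,\qquad
a=\begin{cases}k_i\in[0,1]&\text{in }D_i,\\ 1&\text{outside the inclusions}.\end{cases}
\end{equation}
A solution in an open set $U$ is a function
$u\in H^1(U\setminus\bigcup_{k_i=0}\overline{D_i})$ such that
$\int a\nabla u\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(U)$. Thus, if
$k_i=0$, then $u$ is not defined in $D_i$ and $\partial_\nu u=0$ on
$\partial D_i$. We use this convention whenever a coefficient vanishes. The
insulated conductivity problem is the case $k_1=\dots=k_m=0$.

\begin{thm}\label{main}
Assume (\ref{incl}), and let $u$ be a bounded solution of (\ref{eq}) in $B_2$.
Then
\begin{equation}\label{mainest}
\|\nabla u\|_{L^{2+\alpha}(\widetilde{B}_1)}\le C\,m^{1/n}\,\|u\|_{L^\infty(B_2)},
\end{equation}
where $C$ depends only on $n$, $\alpha$ and $M$.
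\end{thm}

Combining Theorem \ref{main} with a covering, the maximum principle and the
boundary estimates for harmonic functions near $\partial\Omega$, we obtain a
global estimate.

\begin{cor}\label{global}
Let $\Omega$ be a bounded $C^2$ domain and let $D_i\subset\Omega$ satisfy
(\ref{incl}). Suppose that $\dist(D_i,\partial\Omega)>r_0>0$ and that
$\widetilde\Omega$ is connected. Then the solution of (\ref{eq}) in $\Omega$ with
$u=\varphi$ on $\partial\Omega$ satisfies
$$\|\nabla u\|_{L^{2+\alpha}(\widetilde\Omega)}\le C\,m^{1/n}\|\varphi\|_{C^2(\partial\Omega)},$$
where $C$ depends only on $n,\alpha,M,r_0$ and $\Omega$. In particular, for $n=3$
and $\alpha=1$,
$$\int_{\widetilde\Omega}|\nabla u|^3\le C\,m\,\|\varphi\|^3_{C^2(\partial\Omega)}.$$
\end{cor}

The next theorem shows that (\ref{mainest}) is sharp.

\begin{thm}\label{sharp}
Let $n\ge3$ and let all $k_i=0$.
\begin{enumerate}
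\item[(1)] There is a bounded domain $T$ with analytic boundary with the following
property. For every large $m$ and every $0<\varepsilon<\varepsilon_0(m)$, there are
$m$ similar copies of $T$ with disjoint closures and a solution $0\le u\le1$ in
$B_2$ such that
$$\|\nabla u\|_{L^q(\widetilde B_1)}\ge c(n,q)\,m^{1/n}\varepsilon^{\frac{3-q}{2q}}
\qquad\text{for all }q\ge1,$$
where $c(n,q)>0$.
\item[(2)] Let $0<\alpha<1$ and $q>2+\alpha$. There are two bounded $C^{2,\alpha}$
domains $D_1^0$ and $D_2$, and solutions $0\le u_\varepsilon\le1$ in $B_2$ for the
inclusions $D_1^0+\varepsilon e_n$ and $D_2$, such that
$\|\nabla u_\varepsilon\|_{L^q(\widetilde B_1)}\to\infty$ as $\varepsilon\to0^+$.
\end{enumerate}
\end{thm}

\begin{rem}
By part (2), no exponent larger than $2$ works for all $C^2$ inclusions. The
domains in part (2) touch along a snowflake curve when $n=3$.
\end{rem}

\begin{rem}
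An upper bound on the conductivities is necessary. The potentials of two
perfectly conducting balls in $\mathbb R^3$ at distance $\varepsilon$ can differ by
$c/|\ln\varepsilon|$, see \cite{BLY1}. In that case
$\int|\nabla u|^q\ge c\,\varepsilon^{2-q}|\ln\varepsilon|^{-q}$, which is unbounded
for every $q>2$.
\end{rem}

Let $h$ be the local width of a gap. The method of \cite{BLY2} gives
$|\nabla u|\le Ch^{-1/2}$, but the resulting integral $\int h^{1-p/2}dx'$ is not
uniformly bounded for any $p>2$. We therefore decompose the gap at the scale used
by Fefferman and Phong \cite{FP} for nonnegative symbols. On each piece, after
rescaling, $h$ is either comparable to a constant or uniformly convex in one
direction. For $p=3$ two logarithmic divergences remain: one in each gap and,
when $n=3$, one between inclusions of different sizes. Weighted energy estimates
remove both.

Section 2 treats a single narrow region. Theorem \ref{main} is proved in
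Section 3 and Theorem \ref{sharp} in Section 4. The Appendix contains the facts
about positive functions that we use.

\section{The conductivity problem in a narrow region}

\subsection{An estimate in a strip}

The following lemma replaces the reflection argument of \cite{BLY2}, which
requires zero conductivities. Its first step uses tangential differentiation, as
in \cite{CKV,LN}. Its second step is a telescoping argument of the kind used in
\cite{Wa}.

Let $L\subset\mathbb R$ be an open interval containing $0$, possibly unbounded.
Let $a=a(y_n)$ equal $1$ on $L$, and equal constants $k_+,k_-\in[0,1]$ to the right
and to the left of $L$. This divides $Q_1$ into at most three slabs. Denote
$$\bar a(r):=\frac1{2r}\int_{-r}^ra,\qquad
[v]_r:=\Big(\int_{Q_r}a|\nabla v|^2\Big/\int_{Q_r}a\Big)^{1/2}.$$
The function $\bar a$ is nonincreasing. Hence $[v]_\rho\le 2^{n/2}[v]_r$ for
$r/2\le\rho\le r$.

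\begin{lem}\label{strip}
Let $B(y)$ be a symmetric matrix function with $\lambda I\le B\le\lambda^{-1}I$,
which is Lipschitz with constant $\lambda^{-1}$ in each slab. If
$\dv(aB\nabla v)=0$ in $Q_1$, then
$$|\nabla v(0)|\le C[v]_1\qquad\text{and}\qquad|\nabla v(0)|\le C\|v\|_{L^\infty(Q_1)},$$
where $C$ depends only on $n$ and $\lambda$.
\end{lem}

\noindent\emph{Proof:} \emph{Step 1.} Let $\bar B$ be constant in each slab, with
the same ellipticity, and let $\dv(a\bar B\nabla w)=0$ in $Q_r$. We claim that
\begin{equation}\label{frozen}
[w]_\rho\le C[w]_r\qquad(0<\rho\le r).
\end{equation}
We may assume $r=1$, $[w]_1=1$ and $\rho\le1/2$. Put $I_0=(-3/4,3/4)$ and
$$N(t):=\sup_{|y'|<3/4}\big(|\nabla w|+|\nabla\nabla'w|\big)(y',t).$$
All derivatives of $w$ in $y'$ solve the same equation. Repeated use of
Caccioppoli's inequality, whose constant does not depend on $a$, and Sobolev's
inequality in $y'$ give
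\begin{equation}\label{N}
\int_{I_0}aN^2\le C\bar a(1),\qquad\text{and hence}\qquad\int_{I_0}aN\le C\bar a(1).
\end{equation}
For almost every $y'\in B'_{3/4}$, consider $F=\nabla'w$ and $J=a(\bar B\nabla w)_n$
as functions of $y_n$. The function $F$ is absolutely continuous on
$I_0\cap\{a>0\}$. By the equation, $J$ is absolutely continuous on $I_0$. Moreover
$$|F|+|F'|\le CN,\qquad|J|+|J'|\le CaN,\qquad|\nabla w|\le C(|F|+|J|/a).$$
By (\ref{N}), $|J|\le C$. Let $t\in L\cap I_0$ and $s\in I_0$. Since $a\ge a(s)$
between $s$ and $t$,
$$a(s)|F(t)|\le a(s)|F(s)|+\int_{I_0}a|F'| .$$
Integrating in $s$ and using $\bar a(3/4)\ge\bar a(1)$, we get $|F(t)|\le C$. Thus
$|\nabla w|\le C$ in the middle slab of $Q_{1/2}$.

If an outer slab with $k_\pm>0$ meets $Q_{1/2}$, it occupies an interval of length
at least $1/4$ in $I_0$. Sobolev's inequality on this interval, applied to $F$ and
$J/k_\pm$, gives $k_\pm|\nabla w|^2\le C\bar a(1)$ there. Altogether
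$a|\nabla w|^2\le C(a+\bar a(1))$ in $Q_{1/2}$. Since $\bar a(1)\le\bar a(\rho)$,
(\ref{frozen}) follows.

\emph{Step 2.} In each slab let $\bar B$ be the value of $B$ at the point of the
closed slab nearest to $0$. Then $|B-\bar B|\le Cr$ in $Q_r$. Let $t_j=2^{-j}$, and
let $w_j$ solve $\dv(a\bar B\nabla w_j)=0$ in $Q_{t_j}$ with $w_j=v$ on
$\partial Q_{t_j}\cap\{a>0\}$. Testing both equations with $v-w_j$ gives
$$[v-w_j]_{t_j}\le Ct_j[v]_{t_j}.$$
For $l\ge1$ write $v=(v-w_{l-1})+w_0+\sum_{j=1}^{l-1}(w_j-w_{j-1})$. Applying
(\ref{frozen}) to $w_0$ in $Q_1$ and to $w_j-w_{j-1}$ in $Q_{t_j}$, we obtain
$$[v]_{t_l}\le C[v]_1+C\sum_{j<l}t_j[v]_{t_j}.$$
The discrete Gronwall inequality gives $[v]_{t_l}\le C[v]_1$. Since $v$ is $C^1$
near $0$, the first estimate follows as $l\to\infty$. The second follows from the
first, applied in $Q_{1/2}$, and Caccioppoli's inequality. \qed

\subsection{A narrow region with an arbitrary gap}

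Let $g$ and $h>0$ be functions on $B_1'$, let $f=g+h$, and assume
$|\nabla g|+|\nabla^2g|\le K$. Denote
$$\mathcal O(r):=\{|x'|<r,\ g<x_n<f\},\qquad
\mathcal N:=\{|x'|<1,\ g-1<x_n<f+1\}.$$
Let $a=1$ in $\mathcal O(1)$, $a=k_+$ above it and $a=k_-$ below it, where
$k_\pm\in[0,1]$. Put $k=k_++k_-$. In this subsection $u$ solves
$\dv(a\nabla u)=0$ in $\mathcal N$, $|u|\le1$, and constants depend only on $n$,
$\alpha$ and $K$.

\begin{prop}\label{neck}
If $\|h\|_{C^{2,\alpha}(B_1')}\le\Lambda\le K$, then
$$\int_{\mathcal O(1/2)}|\nabla u|^{p}\le C\Lambda .$$
\end{prop}

We first treat gaps of the special form
\begin{equation}\label{H}
h=\mu H,\quad 0<\mu\le K,\quad\|H\|_{C^{2,\alpha}(B_1')}\le K,\quad
\big|\{H<t^2\}\big|\le Kt\ \text{ for all }t>0 .
\end{equation}
Put $\ell=\sqrt H$. By Lemma \ref{app1}(1), $|\nabla\ell|\le C$ in $B'_{7/8}$. Fix
$c_0>0$ such that $c_0\sqrt{K+1}\le1/16$ and $c_0|\nabla\ell|\le1/4$ there. For
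$|x'|<3/4$ define
$$\mathcal C(x'):=\big\{y:\ |y'-x'|<c_0\ell(x'),\ \
g(y')-c_0\ell(x')<y_n<f(y')+c_0\ell(x')\big\}.$$
On this set $3/4\le\ell(y')/\ell(x')\le5/4$.

\begin{lem}\label{point}
Assume (\ref{H}). For $x\in\mathcal O(3/4)$ and $\ell=\ell(x')$,
$$|\nabla u(x)|\le\frac C\ell,\qquad
|\nabla u(x)|^2\le\frac{C}{\ell^{n}(\mu\ell+k)}\int_{\mathcal C(x')}a|\nabla u|^2 .$$
\end{lem}

\noindent\emph{Proof:} We flatten the gap at the scale $\ell$, as in \cite{BLY2}.
Put $h_0=h(x')$ and $r=c_0\ell$. Map $y\in\mathcal C(x')$ to $(y',t)$, where
$$t=y_n-g(y'),\qquad t=\frac{h_0(y_n-g(y'))}{h(y')},\qquad t=y_n-f(y')+h_0$$
below, inside and above the gap, respectively. On $\mathcal C(x')$ we have
$|\nabla h|\le Ch/\ell$, $|\nabla^2h|\le Ch/\ell^2$ and $h\le C\ell^2\le C\ell$.
Therefore the map is uniformly bi-Lipschitz, and its second derivatives are
bounded by $C/\ell$ in each of the three parts.

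The image contains the translate of $Q_r$ centered at the image of $x$. After
dilation by $1/r$, the equation takes the form considered in Lemma \ref{strip}.
It remains to check that the integral of $a$ over this cylinder is at least
$C^{-1}\ell^{n-1}(h_0+k\ell)$. If $h_0\le r/2$, the cylinder contains the full
width of the gap and a slab of width $r/2$ on each side. If $h_0>r/2$, it contains
a part of the gap of width at least $r/2$, while $h_0+k\ell\le Cr$. \qed

\begin{lem}\label{model}
Assume (\ref{H}). Then $\int_{\mathcal O(1/2)}|\nabla u|^p\le C\mu$.
\end{lem}

\noindent\emph{Proof:} If $\alpha<1$, Lemma \ref{point} bounds the integral by
$C\mu\int\ell^{-\alpha}dx'$, which is at most $C\mu$ by the last condition in
(\ref{H}).

Let $\alpha=1$, and put $\kappa=k/\mu$. Multiplying the two estimates of Lemma
\ref{point} and using Fubini's theorem, we get
\begin{equation}\label{red}
\int_{\mathcal O(1/2)}|\nabla u|^3
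\le C\int_{B'_{1/2}}\frac{dx'}{\ell^{n-1}(\ell+\kappa)}\int_{\mathcal C(x')}a|\nabla u|^2
\le C\int_S\frac{a|\nabla u|^2}{\ell+\kappa},
\end{equation}
where $S=\{|x'|<5/8,\ g-2c_0\ell<x_n<f+2c_0\ell\}$. Caccioppoli's inequality gives
$\int_Sa|\nabla u|^2\le C(\mu+k)$, which settles the case $\kappa\ge1$. From now on
$\kappa<1$.

\emph{Step 1: the weight.} Let $\sigma=(H+\kappa^2)^{1/2}$. This corresponds to the
length $\sqrt\varepsilon+|x'|+k$ found for two balls in \cite{GL}. In $B'_{7/8}$
we have $|\nabla\sigma|\le C$ and $|\nabla^2\sigma|\le C/\sigma$. The last condition
in (\ref{H}) implies
\begin{equation}\label{ints}
\int_{B_1'}\big(\sigma^{-1/3}+\kappa\sigma^{-2}+\kappa^2\sigma^{-3}\big)\le C .
\end{equation}
Lemma \ref{app1}(2), applied to $H+\kappa^2$, gives
$\nabla^2\sigma\ge-C\sigma^{-1/3}I$ in $B'_{3/4}$. Hence
$|\nabla^2\sigma|\le\Delta\sigma+C\sigma^{-1/3}$ there. The integral of
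$\Delta\sigma$ is bounded by the divergence theorem, so
\begin{equation}\label{BH}
\int_{B'_{3/4}}|\nabla^2\sigma|\le C .
\end{equation}

\emph{Step 2: the test function.} We correct $1/\sigma$ so that its gradient
becomes nearly tangent to the two boundaries. Let
$$\phi=\frac1\sigma,\qquad b=\frac{\nabla g\cdot\nabla\phi}{1+|\nabla g|^2},\qquad
\psi=C_1+\phi+b\,\min\{(x_n-g)_+,\,h\}.$$
For $|x'|<7/8$ we have $|b|\le C\sigma^{-2}$, $|\nabla b|\le C\sigma^{-3}$,
$h\le K\sigma^2$ and $|\nabla h|\le C\sigma$. In particular $|b|h$ is bounded, and
we take $C_1$ to be such a bound. Then
$$\sigma^{-1}\le\psi\le C\sigma^{-1},\qquad|\nabla\psi|\le C\sigma^{-2}.$$
Take $\eta\in C_c^\infty(B'_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B'_{5/8}$.
Put
$$\zeta=\eta(x')\min\Big\{1,\Big(2-\frac{\max\{x_n-f,\ g-x_n,\ 0\}}{2c_0\sigma}\Big)_+\Big\}.$$
Then $\zeta$ has compact support in $\mathcal N$, $\zeta=1$ on $S$, and
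$|\nabla\zeta|\le C/\sigma$. Testing the equation with $u\zeta^2\psi$ gives
\begin{equation}\label{test}
\mathcal E:=\int a\zeta^2\psi|\nabla u|^2=-\int a\,u\,\nabla u\cdot\nabla(\zeta^2\psi).
\end{equation}
By (\ref{red}), it suffices to prove $\mathcal E\le C\mu$.

\emph{Step 3: outside the gap.} Here $a\le k$ and
$|\nabla(\zeta^2\psi)|\le C\zeta\sigma^{-2}$, and the support of $\zeta$ has height
at most $C\sigma$. By Young's inequality and (\ref{ints}), this region contributes
at most
$$\frac12\mathcal E+Ck\int_{B'_1}\sigma^{-2}\le\frac12\mathcal E+C\mu$$
to the right-hand side of (\ref{test}).

\emph{Step 4: inside the gap.} Write $x_n=g+th$ with $0<t<1$, and let
$$X:=\nabla\phi-b\nabla g=G\nabla\phi,\qquad
G:=I-\frac{\nabla g\otimes\nabla g}{1+|\nabla g|^2}.$$
Then $X\cdot\nabla g=b$. Since $h|\nabla b|+|X||\nabla h|\le C/\sigma$,
$$\nabla(\zeta^2\psi)=\eta^2\big(X,\ X\cdot(\nabla g+t\nabla h)\big)+O(1/\sigma).$$
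By Lemma \ref{point}, the remainder contributes at most
$C\int h\,\ell^{-1}\sigma^{-1}dx'\le C\mu$. Put
$$W(x'):=\int_0^1u^2(x',g+th)\,dt\in[0,1].$$
By the chain rule, the contribution of the main term is
$$-\frac12\int\eta^2hX\cdot\nabla W\,dx'=\frac12\int W\dv(\eta^2hX)\,dx' .$$
Now $hX=-\mu(1-\kappa^2\sigma^{-2})G\nabla\sigma$, and therefore
$$|\dv(\eta^2hX)|\le C\mu\big(1+|\nabla^2\sigma|+\kappa^2\sigma^{-3}\big).$$
By (\ref{ints}) and (\ref{BH}), the main term also contributes at most $C\mu$.
Hence $\mathcal E\le C\mu$. \qed

\noindent\emph{Proof of Proposition \ref{neck}:} Apply Lemma \ref{app2} to
$H=h/\Lambda$. For $z\in B'_{1/2}$, let $\theta$, $\delta=\delta(z)$ and $\widehat H$
be as in that lemma. Move $(z,g(z))$ to the origin and dilate by $1/(\theta\delta)$.
The bounds on $\nabla g$ and $\nabla^2g$ are preserved, and the new gap is
$$\mu\widehat H,\qquad\mu=\Lambda\delta^{p-1}/\theta .$$
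It satisfies (\ref{H}) with a larger $K$. Lemma \ref{model} gives
$$\int_{\mathcal O(1)\cap\{|x'-z|<\theta\delta/2\}}|\nabla u|^p
\le C\delta^{n-p}\mu\le C\Lambda\delta^{n-1}.$$
By Vitali's lemma there are points $z_j$ such that the balls of radii
$\theta\delta(z_j)/10$ about them are disjoint, while the balls of radii
$\theta\delta(z_j)/2$ cover $B'_{1/2}$. Disjointness gives
$\sum_j\delta(z_j)^{n-1}\le C$, and the proposition follows. \qed

\section{The conductivity problem with multiple inclusions}

In this section we assume (\ref{incl}) and $|u|\le1$. Constants depend only on
$n$, $\alpha$ and $M$.

\subsection{Local estimates}

\begin{lem}\label{geom}
There is $\tau=\tau(n)\in(0,1/8]$ with the following property. Given $x_0$ and
$R>0$, at most two inclusions satisfy $r_i\ge R$ and $0<\dist(x_0,D_i)<\tau R$. If
$D_i$ and $D_j$ do, then in suitable orthonormal coordinates centered at $x_0$
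they are given in $Q_{R/8}$ by $x_n>f(x')$ and $x_n<g(x')$. Here
$$|\nabla f|\le\tfrac12,\qquad R|\nabla^2f|+R^{1+\alpha}[\nabla^2f]_{C^{0,\alpha}}\le C,$$
and the same holds for $g$. The function $h=f-g$ is positive, and
\begin{equation}\label{gap}
h(0')\le2\big(\dist(x_0,D_i)+\dist(x_0,D_j)\big),\qquad
\frac hr+|\nabla h|\le C\Big(\frac{h(0')}r+\frac rR\Big)\ \text{ in }B_r'
\end{equation}
for $r\le R/8$. If there is only one such inclusion, the statement about $f$
holds.
\end{lem}

\noindent\emph{Proof:} Let $w_i$ be a point of $\overline{D_i}$ nearest to $x_0$, and
let $\nu_i$ be the inner unit normal there. The balls of radius $R/2$ centered at
$w_i+R\nu_i/2$ are disjoint. Hence $|\nu_i-\nu_j|\ge2-4\tau$, and so
$|\nu_i+\nu_j|\le4\sqrt\tau$. For small $\tau$, three unit vectors cannot be
pairwise so nearly opposite.

Take $e_n=\nu_i$. Definition \ref{def} gives $f$. It also gives $g$, after a small
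rotation and an application of the implicit function theorem. The bound on $h(0')$
follows from the bounds on the slopes. Finally, Lemma \ref{app1}(1) gives
$|\nabla h(0')|\le C(h(0')/R)^{1/2}$ after scaling, and Taylor's formula completes
the proof of (\ref{gap}). \qed

Put $\tau_1=\tau/20$.

\begin{lem}\label{local}
Let $x_0\notin\bigcup_i\overline{D_i}$, and let $u$ solve (\ref{eq}) in $B(x_0,R)$.
Suppose that every inclusion meeting this ball has size at least $R$. Let
$U=B(x_0,\tau_1R)$.
\begin{enumerate}
\item[(1)] If at most one inclusion meets $U$, then $|\nabla u(x_0)|\le C/R$.
\item[(2)] If two inclusions $D_i$ and $D_j$ meet $U$, then
$$\int_{\widetilde U}|\nabla u|^p\le CR^{n-p}
\Big(\frac{\dist(x_0,D_i)+\dist(x_0,D_j)}R+\frac R{\min\{r_i,r_j\}}\Big)\le CR^{n-p}.$$
\end{enumerate}
\end{lem}

\noindent\emph{Proof:} For (1), flatten the interface, if there is one, and apply
Lemma \ref{strip} with $L$ a half-line or the whole line.

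For (2), Lemma \ref{geom} shows that no third inclusion meets $B(x_0,\tau R)$. Apply
that lemma again, with $\min\{r_i,r_j\}$ in place of $R$, to obtain $f$ and $g$. For
$r=2\tau_1R$, the set $\{|x'|<r,\ g-r<x_n<f+r\}$ lies in $B(x_0,\tau R)$. Dilate it
by $1/r$. By (\ref{gap}), the $C^{2,\alpha}$ norm of the new gap is at most $C$
times the expression in parentheses. Now use Proposition \ref{neck}. \qed

When $p=n$, adding these estimates over many scales would lose a logarithm. The
next lemma prevents this.

\begin{lem}\label{shell}
Let $n=3$ and $\alpha=1$. For $z\in\mathbb R^3$ and $0<s_1<s_2$, let
$$A=\{s_1\le|x-z|\le s_2\},\qquad A^*=\{s_1/2<|x-z|<2s_2\}.$$
Suppose that $u$ solves (\ref{eq}) in $A^*$. Suppose also that every inclusion
meeting $A^*$ has size at least $R:=2s_2/\tau$ and has positive distance from $z$.
Then $\int_{\widetilde A}|\nabla u|^3\le C$.
\end{lem}

\noindent\emph{Proof:} Use the coordinates of Lemma \ref{geom} centered at $z=0$.
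At most two inclusions meet $A^*$. We first show that
\begin{equation}\label{green}
\int_A\frac{a|\nabla u|^2}{|x|}\le C .
\end{equation}
Let $\psi=1/|x|$. Take $\eta\in C_c^\infty(A^*)$ with $0\le\eta\le1$, $\eta=1$ on $A$
and $|\nabla\eta|\le C/|x|$. Testing with $u\eta^2\psi$ gives
$$\int a\eta^2\psi|\nabla u|^2=-2\int a\eta\psi u\nabla u\cdot\nabla\eta
-\frac12\int a\eta^2\nabla(u^2)\cdot\nabla\psi .$$
Apply Young's inequality to the first term on the right. In the second, integrate
by parts in each phase and use $\Delta\psi=0$. Since $\nabla\eta$ is supported in
two dyadic shells, we obtain
$$\int a\eta^2\psi|\nabla u|^2\le C+C\sum_i\int_{\partial D_i\cap A^*}|\partial_\nu\psi|\,dS .$$
On the graph of $f$,
$$|\partial_\nu\psi|\,dS=\frac{|f-x'\cdot\nabla f|}{|x|^3}\,dx'
\le C\,\frac{|f(0')|+|x'|^2/R}{(|f(0')|+|x'|)^3}\,dx' .$$
The integral of this over $|x'|<R$ is bounded, and the same holds for $g$. This
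proves (\ref{green}).

Now let $x\in\widetilde A$ and $r=|x|$, and apply Lemma \ref{local} in $B(x,r/2)$. In
case (1), $|\nabla u(x)|^3\le C|\nabla u(x)|^2/|x|$. By (\ref{green}), all such points
together contribute at most $C$.

In case (2), both inclusions are within $2r$ of the origin, so $h(0')\le8r$. The sum
of their distances from $x$ is at most $h(x')\le C(h(0')+r^2/R)$. Hence the integral
of $|\nabla u|^3$ over the part of $B(x,\tau_1r/2)$ outside the inclusions is at most
$$C\Big(\frac{h(0')}r+\frac rR\Big).$$
In each dyadic shell, boundedly many such balls cover the points of case (2). The
sum of these bounds over the dyadic shells meeting $\{h(0')/8\le r\le s_2\}$ is at
most $C$. \qed

\subsection{Proof of Theorem \ref{main}}

Choose points $z_i$ with $B(z_i,r_i/2)\subset D_i$. Put
$$P=\{z_1,\dots,z_m\},\qquad\rho(x)=\min\{1,\dist(x,P)\}.$$
Let $x\in\widetilde B_1$ and $R=\rho(x)/(2M)$. If $D_i$ meets $B(x,R)$, then
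$\rho(x)\le R+Mr_i$, so $r_i\ge R$. Thus Lemma \ref{local} applies in $B(x,R)$. We use
its pointwise bound in case (1), and Vitali's lemma for the points of case (2).
Since $\rho$ is $1$-Lipschitz, this gives, for every measurable
$E\subset\widetilde B_1$,
\begin{equation}\label{whitney}
\int_E|\nabla u|^p\le C\int_{E^*}\rho^{-p},\qquad E^*:=\bigcup_{x\in E}B(x,\rho(x)/2)\subset B_2 .
\end{equation}
If $p<n$, then
$$\int_{B_2}\rho^{-p}\le Cm^{p/n}+m\int_{|x|<m^{-1/n}}|x|^{-p}\le Cm^{p/n},$$
and the theorem follows.

It remains to treat $p=n=3$. We group the scales into $O(m)$ shells. The counting is
of the kind used for well-separated decompositions of finite sets \cite{CK}.

Fix $K_0\ge4(1+2M)+4M/\tau$ and an integer $j_0$ with $2^{j_0}>4K_0$. Let
$t_j=2^{-j}$. For $j\ge4-j_0$ choose increasing sets $P_j\subset P$, where $P_j$ is
maximal among the subsets whose points have mutual distances at least $t_j$. For
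$j\ge4$ and $z\in P_j$ define
$$E(z,j):=\{x\in\widetilde B_1:\ t_j/2<\rho(x)\le t_j,\ |x-z|\le2t_j\}.$$
These sets cover $\widetilde B_1\cap\{\rho\le1/16\}$. By (\ref{whitney}), the integral
of $|\nabla u|^3$ over each of them is at most $C$, and so is the integral over
$\widetilde B_1\cap\{\rho>1/16\}$.

Write $r(z)=r_i$ if $z=z_i$. Call the pair $(z,j)$ \emph{crowded} if the interval
$[t_j/K_0,\,K_0t_j]$ contains $r(z)$, or contains $|z-z'|$ for some $z'\in P$. We
claim that there are at most $Cm$ crowded pairs.

This is clear for the first alternative. For the second, choose $z''\in P_{j+j_0}$
with $|z''-z'|<t_{j+j_0}$. Then
$$0<|z-z''|<2K_0t_j<t_{j-j_0},$$
so $z$ and $z''$ do not both belong to $P_{j-j_0}$. Hence some point of
$P_{j+j_0}\setminus P_{j-j_0}$ lies within $2K_0t_j$ of $z$. A given point of $P$
belongs to $P_{j+j_0}\setminus P_{j-j_0}$ for at most $2j_0$ values of $j$. For each
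such $j$, it is within $2K_0t_j$ of at most $C$ points of $P_j$. The claim follows,
and the crowded pairs contribute at most $Cm$.

For fixed $z$, divide the remaining indices $j\ge4$ with $z\in P_j$ into maximal runs
of consecutive integers. By the claim, there are at most $Cm$ runs in all. It
suffices to show that each run $j_1\le j\le j_2$ contributes at most $C$. Here
$j_2=\infty$ is allowed, with $t_\infty=0$.

Neither $r(z)$ nor any $|z-z'|$ with $z'\ne z$ lies in
$[t_{j_2}/K_0,\,K_0t_{j_1}]$. If $r(z)>K_0t_{j_1}$, then the closed ball of radius
$2t_{j_1}$ about $z$ lies in an inclusion, and the sets $E(z,j)$ of the run are
empty. Otherwise $j_2<\infty$ and $r(z)<t_{j_2}/K_0$. The sets $E(z,j)$ then lie in
the shell $A$ of Lemma \ref{shell}, with $s_1=t_{j_2}/2$ and $s_2=2t_{j_1}$. If one
of them is nonempty, then $A^*\subset B_2$, because $j_1\ge4$. We check the other
hypothesis of that lemma.

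If $|z_i-z|<t_{j_2}/K_0$, then $r_i<2t_{j_2}/K_0$. For $z_i\ne z$ this holds because
$z\notin B(z_i,r_i/2)$. Hence $D_i\subset B(z,s_1/2)$, and $D_i$ does not meet $A^*$.

If $|z_i-z|>K_0t_{j_1}$ and $D_i$ meets $A^*$, then $Mr_i\ge(K_0-4)t_{j_1}$, so
$r_i\ge2s_2/\tau$. Also $z\notin\overline{D_i}$, since $z$ lies in another
inclusion.

Lemma \ref{shell} now bounds the contribution of the run by $C$. Therefore
$\int_{\widetilde B_1}|\nabla u|^3\le Cm$. \qed

\section{Optimality of the estimates}

Both examples have two regions at different potentials, separated by a nearly closed
gap. An energy bound forces a fixed part of the potential drop into the narrowest
part of the gap.

\medskip
\noindent\emph{Proof of Theorem \ref{sharp}(1):} Let
$$T=\{x:(|x'|-2)^2+x_n^2<1\},$$
and consider its translates by the lattice
$8\mathbb Z^{n-1}\times(2+\varepsilon)\mathbb Z$. They form parallel tubes with narrow
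slits. In the tube around the $x_n$-axis put $t=|x'|-2$. We call the region
$\{|t|<1/2\}$ between two consecutive copies of $T$ a neck. Its width is
$$h(t)=\varepsilon+2-2\sqrt{1-t^2},$$
which is comparable to $\varepsilon+t^2$.

Let $N$ be a large integer, and work in the slab $|x_n|<2N(2+\varepsilon)$. Each
boundary plane meets the complement of the inclusions in one $(n-1)$-dimensional
unit ball for each tube, and in one exterior region. Let $v$ be periodic in $x'$ and
minimize the Dirichlet energy per period outside the inclusions, with boundary
values $1$ on the balls and $0$ on the exterior regions. Then $0\le v\le1$.

Compare $v$ with the function that equals $1$ for $t<0$, equals $0$ for
$t>\sqrt\varepsilon$, and is linear in between. This shows that the energy of $v$ per
period is at most $CN\sqrt\varepsilon$. Consequently, at least half of the necks of a
tube in $\{|x_n|<N/2\}$ have energy at most $C\sqrt\varepsilon$. There are at least
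$cN^n$ such necks in $B_N$. Here $c$ and $C$ do not depend on $N$.

Fix one of these necks, and let $V(t)$ be the average of $v$ over its section
$\{|x'|=2+t\}$. For fixed $N$, the parts $\{t<-1/4\}$ and $\{t>1/4\}$ of a period cell
are connected and uniformly Lipschitz as $\varepsilon\to0$. The energy bound and the
Poincar\'e and trace inequalities give $V(-1/2)\to1$ and $V(1/2)\to0$. Also $|V'(t)|$
is at most $C$ times the average of $|\nabla v|$ over the section. So, for
$\varepsilon<\varepsilon_0(N)$,
$$\frac12\le C\int_{\rm neck}\frac{|\nabla v|}h .$$
By the Cauchy--Schwarz inequality, the part $|t|>\lambda\sqrt\varepsilon$ of this
integral is at most
$$C\varepsilon^{1/4}\Big(\int_{|t|>\lambda\sqrt\varepsilon}\frac{dt}{t^2}\Big)^{1/2}\le C\lambda^{-1/2}.$$
Fix $\lambda=\lambda(n)$ large. Then the integral of $|\nabla v|$ over the remaining
part is at least $c\,\varepsilon$, and this part has volume at most
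$C\varepsilon^{3/2}$. H\"older's inequality gives
$$\int_{\rm neck}|\nabla v|^q\ge c\,\varepsilon^{(3-q)/2}.$$

Let $u(x)=v(Nx)$, and keep only the rescaled inclusions that meet $B_2$. There are at
most $C_2N^n$ of them, and
$$\int_{\widetilde B_1}|\nabla u|^q\ge cN^{q}\varepsilon^{(3-q)/2}.$$
Given $m$, choose the largest $N$ with $C_2N^n\le m$, and add copies of $T$ outside
$B_2$ to make the total equal to $m$. \qed

\noindent\emph{Proof of Theorem \ref{sharp}(2):} Choose $\beta\in(1,2)$ with
$q>p+2-\beta$. Let $\Gamma\subset\mathbb R^2$ be the closed von Koch snowflake in
which every segment is replaced by four segments of relative length $4^{-1/\beta}$.
Put $d(y)=\dist(y,\Gamma)$. We use two classical properties of $\Gamma$.

First, $\mathcal H^\beta(\Gamma\cap B(z,t))$ is comparable to $t^\beta$ for
$z\in\Gamma$ and $t\le\operatorname{diam}\Gamma$, see \cite{Hu}. It follows that
$|\{d<t\}|\le Ct^{2-\beta}$ for bounded $t$. Second, $\Gamma$ is a quasicircle
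\cite{Ro}, so both components of its complement are uniform domains \cite{GH}. In
particular, every $z\in\Gamma$ can be joined to a fixed point of either component by
a curve $\gamma$ of bounded length with $d(\gamma(t))\ge c_1t$. Here $t$ is the
arclength from $z$, and $c_1\in(0,1]$ does not depend on $z$.

After a translation and a dilation, $0\in\Gamma$ and the two components contain closed
unit discs $E_+$ and $E_-$ lying outside $\{|y|\le3\}$. Let $\tilde d$ be a
regularized distance to $\Gamma$ \cite[Ch.~VI]{St}. It is comparable to $d$ and
satisfies $|\nabla^j\tilde d|\le C_jd^{1-j}$ off $\Gamma$. Hence
$\tilde d^{\,p}\in C^{2,\alpha}_{\rm loc}(\mathbb R^2)$.

Write $y=(x_1,x_2)$. Choose bounded $C^{2,\alpha}$ domains $D_1^0\subset\{x_n>0\}$ and
$D_2\subset\{x_n<0\}$ that coincide in $B_3$ with $\{x_n>\tilde d(y)^p\}$ and
$\{x_n<0\}$, respectively. Put $\varepsilon=\delta^p$. The gap is then
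$$h=\delta^p+\tilde d^{\,p},$$
which is comparable to $(d+\delta)^p$.

Fix a large $R$. Let $u(y,x_n)$ minimize the Dirichlet energy in the three-dimensional
region $\mathcal G=\{|y|<R,\ 0<x_n<h(y)\}$, subject to $u=1$ over $E_+$ and $u=0$ over
$E_-$. Then $0\le u\le1$. Extended as a constant in the other variables, $u$ solves
the insulated problem in $B_2$. Compare $u$ with the function that equals
$\min\{d/\delta,1\}$ over the component containing $E_+$ and vanishes elsewhere. We
find
\begin{equation}\label{energy}
\int_{\mathcal G}|\nabla u|^2\le C\delta^{p-\beta}.
\end{equation}
The average $V(y)$ of $u$ over $0<x_n<h(y)$ satisfies
$|\nabla V|\le Ch^{-1}\int_0^h|\nabla u|\,dx_n$.

Let $z\in\Gamma$ with $|z|<1/2$, and join $z$ to the centers of $E_\pm$ by curves as
above. Along each curve take the discs
$$B(\gamma(t_i),c_1t_i/2),\qquad t_i=(1+c_1/8)^i\delta,\quad i\ge0 .$$
Consecutive discs overlap in a fixed proportion of their areas, and $d$ is comparable
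to $t_i$ on the $i$th disc. Both chains begin inside $B(z,2\delta)$, and each ends in
a disc meeting $E_\pm$ in a set of area at least $c$. We take $R$ so large that all
these discs lie in $\{|y|<R\}$. Poincar\'e's inequality on these discs and on
$B(z,2\delta)$ gives
$$1\le C\int_{\{|y|<R,\ |y-z|\le C(d+\delta)\}}\frac{|\nabla V|}{d+\delta}\,dy .$$
Integrating in $z$ with respect to $\mathcal H^\beta$, we obtain
\begin{equation}\label{cross}
1\le C\int_{\mathcal G\cap\{|y|\le1/2+C(d+\delta)\}}(d+\delta)^{\beta-1-p}\,|\nabla u| .
\end{equation}
By (\ref{energy}), the part $d>\lambda\delta$ of this integral is at most
$$C\delta^{(p-\beta)/2}\Big(\int_{\{|y|<R,\ d>\lambda\delta\}}d^{\,2\beta-2-p}dy\Big)^{1/2}
\le C\lambda^{-(p-\beta)/2}.$$
Fix $\lambda$ large, and let
$\mathcal G'=\mathcal G\cap\{d\le\lambda\delta,\ |y|<2/3\}$. For small $\delta$,
(\ref{cross}) gives
$$\int_{\mathcal G'}|\nabla u|\ge c\,\delta^{p+1-\beta},\qquad\text{while}\qquad
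|\mathcal G'|\le C\delta^{p+2-\beta}.$$
If $n>3$, we also integrate over a fixed small ball in the other variables. H\"older's
inequality yields
$$\int_{\widetilde B_1}|\nabla u|^q\ge c\,\delta^{p+2-\beta-q},$$
which tends to infinity as $\delta\to0$. \qed

\section{Appendix}
{\large\bf Elementary properties of positive functions}

\medskip
Part (1) of the first lemma is Glaeser's inequality \cite{Gl}.

\begin{lem}\label{app1}
Let $H>0$ and $\|H\|_{C^{2,\alpha}(B_1')}\le K$. Then, with $C=C(K)$,
\begin{enumerate}
\item[(1)] $|\nabla H|\le C\sqrt H$ in $B'_{7/8}$;
\item[(2)] if $\alpha=1$, then $\nabla^2\sqrt H\ge-CH^{-1/6}I$ in $B'_{3/4}$.
\end{enumerate}
\end{lem}

\noindent\emph{Proof:} For $0\le t\le1/8$, Taylor's formula gives
$0\le H-t|\nabla H|+Kt^2/2$. Taking $t=\frac18\sqrt{H/K}$ proves (1).

For (2), let primes denote derivatives in a fixed unit direction. Since
$(\sqrt H)''=(2HH''-H'^2)/(4H^{3/2})$, it suffices to prove
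\begin{equation}\label{semi}
H'^2-2HH''\le CH^{4/3}.
\end{equation}
This is clear where $H\ge8^{-3}$. Elsewhere we have, for $|t|\le2H^{1/3}$,
$$0\le H+tH'+\tfrac12t^2H''+K|t|^3 .$$
If $|H'|\ge H^{2/3}$, take $t=-2H/H'$. This gives
$H'^2-2HH''\le8KH^2/|H'|\le8KH^{4/3}$. If $|H'|<H^{2/3}$, take $t=H^{1/3}$. This gives
$H''\ge-CH^{1/3}$, and (\ref{semi}) follows again. \qed

The second lemma is a $C^{2,\alpha}$ version of the localization in \cite{FP}.

\begin{lem}\label{app2}
Let $H>0$ and $\|H\|_{C^{2,\alpha}(B_1')}\le1$. For $z\in B'_{1/2}$ put
$$\delta=\delta(z):=\max\big\{H(z)^{1/p},\ |\nabla^2H(z)|^{1/\alpha}\big\}\in(0,1].$$
There are $\theta\in(0,1/2]$ and $C$, depending only on $n$ and $\alpha$, such that
$\widehat H(y):=\delta^{-p}H(z+\theta\delta y)$ satisfies
$$\|\widehat H\|_{C^{2,\alpha}(B_1')}\le C,\qquad
\big|\{y\in B_1':\widehat H(y)<t^2\}\big|\le Ct\quad\text{for all }t>0 .$$
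\end{lem}

\noindent\emph{Proof:} Let $H_1(y)=\delta^{-p}H(z+\delta y)$ for $|y|<1/2$. Then
$$[\nabla^2H_1]_{C^{0,\alpha}}\le1,\qquad\max\{H_1(0),|\nabla^2H_1(0)|\}=1 .$$
Use Taylor's formula at $\pm e/4$, where $e$ is any unit vector. Since $H_1>0$, we
get
$$|\nabla H_1(0)|\le C,\qquad\partial_e^2H_1(0)\ge-32H_1(0)-4^{-\alpha}.$$
In particular $\|H_1\|_{C^{2,\alpha}(B'_{1/2})}\le C$. Fix $c_2>0$ with
$32c_2+4^{-\alpha}<1$.

If $H_1(0)\ge c_2$, then $H_1\ge c_2/2$ in $B'_\theta$ for small $\theta$, and the
measure estimate is immediate.

If $H_1(0)<c_2$, then $\nabla^2H_1(0)$ has norm $1$ and all its eigenvalues exceed
$-1$. So $\partial_e^2H_1(0)=1$ for some unit vector $e$. If $\theta^\alpha\le1/2$, it
follows that $\partial_e^2\widehat H\ge\theta^2/2$ in $B_1'$. Since $\widehat H>0$, the
set $\{\widehat H<t^2\}$ meets each line parallel to $e$ in an interval of length at
most $4t/\theta$. Fubini's theorem completes the proof. \qed

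\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, {\it Gradient estimates for solutions to
the conductivity problem}, Math. Ann. 332 (2005), 277--286.

\bibitem{BLY1} E.S. Bao, Y.Y. Li and B. Yin, {\it Gradient estimates for the perfect
conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BLY2} E.S. Bao, Y.Y. Li and B. Yin, {\it Gradient estimates for the perfect
and insulated conductivity problems with multiple inclusions}, Comm. Partial
Differential Equations 35 (2010), 1982--2006.

\bibitem{CK} P.B. Callahan and S.R. Kosaraju, {\it A decomposition of multidimensional
point sets with applications to $k$-nearest-neighbors and $n$-body potential fields},
J. ACM 42 (1995), 67--90.

\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, {\it Smoothness of
linear laminates}, Arch. Ration. Mech. Anal. 96 (1986), 81--96.

\bibitem{DLY1} H. Dong, Y.Y. Li and Z. Yang, {\it Optimal gradient estimates of
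solutions to the insulated conductivity problem in dimension greater than two},
arXiv:2110.11313.

\bibitem{DLY2} H. Dong, Y.Y. Li and Z. Yang, {\it Gradient estimates for the insulated
conductivity problem: the non-umbilical case}, arXiv:2203.10081.

\bibitem{DY} H. Dong and Z. Yang, {\it Recent developments on elliptic equations from
composites}, arXiv:2604.03584.

\bibitem{FP} C. Fefferman and D.H. Phong, {\it On positivity of pseudo-differential
operators}, Proc. Nat. Acad. Sci. USA 75 (1978), 4673--4674.

\bibitem{GH} F.W. Gehring and K. Hag, {\it The Ubiquitous Quasidisk}, American
Mathematical Society, 2012.

\bibitem{Gl} G. Glaeser, {\it Racine carr\'ee d'une fonction diff\'erentiable}, Ann.
Inst. Fourier 13 (1963), 203--210.

\bibitem{GL} Y. Gong and H. Li, {\it Sharp higher derivative estimates for the
three-dimensional conductivity problem}, arXiv:2612.36723.

\bibitem{Hu} J.E. Hutchinson, {\it Fractals and self-similarity}, Indiana Univ. Math. J.
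30 (1981), 713--747.

\bibitem{LZ} H. Li and Y. Zhao, {\it Optimal gradient estimates for the insulated
conductivity problem with general convex inclusions case}, arXiv:2404.17201.

\bibitem{LN} Y.Y. Li and L. Nirenberg, {\it Estimates for elliptic systems from
composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y.Y. Li and M. Vogelius, {\it Gradient estimates for solutions to
divergence form elliptic equations with discontinuous coefficients}, Arch. Ration.
Mech. Anal. 153 (2000), 91--151.

\bibitem{LY} Y.Y. Li and Z. Yang, {\it Gradient estimates of solutions to the insulated
conductivity problem in dimension greater than two}, arXiv:2012.14056.

\bibitem{Ma} L. Ma, {\it A simple proof for the insulated conductivity problem and
application to flat boundaries}, arXiv:2604.17314.

\bibitem{Me} N.G. Meyers, {\it An $L^p$-estimate for the gradient of solutions of second
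order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Ro} S. Rohde, {\it Quasicircles modulo bilipschitz maps}, Rev. Mat.
Iberoamericana 17 (2001), 643--659.

\bibitem{Sh} Z. Shen, {\it Large-scale Lipschitz estimates for elliptic systems with
periodic high-contrast coefficients}, arXiv:2008.04366.

\bibitem{St} E.M. Stein, {\it Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{Wa} X.-J. Wang, {\it Schauder estimates for elliptic and parabolic equations},
Chinese Ann. Math. Ser. B 27 (2006), 637--642.

\bibitem{We} B. Weinkove, {\it The insulated conductivity problem, effective gradient
estimates and the maximum principle}, Math. Ann. 385 (2023), 1--16.

\bibitem{Zh} Z. Zhao, {\it Gradient estimates for the insulated conductivity problem
with inclusions of the general $m$-convex shapes}, arXiv:2204.07290.

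\end{thebibliography}
\end{document}
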